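\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsfonts}
\def\ci{\mathrm{i}}
\def\ud{\mathrm{d}}
\def\Tr{\mathrm{Tr}}
\newcommand{\expp}{\mathrm{e}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\U}{\boldsymbol U}
\newcommand{\V}{\boldsymbol V}

\begin{document}

\centerline{\LARGE Periodic orbit terms from open trajectories}
\vspace{0.3cm}
\centerline{\LARGE for the time delay and the conductance}
\vspace{1.5cm}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\centerline{\bf Abstract}
\vspace{0.5cm}
We evaluate the semiclassical double sum over scattering trajectories between
two given leads, at fixed energy and with an error bound. For hyperbolic
scatterers whose periodic orbit sum converges absolutely, we prove that the
double sum equals a classical term plus a single sum over the trapped periodic
orbits, up to a positive power of $\hbar$. The derivation needs no energy
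average, no ergodic sum rule and no assumption about which trajectories are
correlated. The amplitude of an orbit is fixed by the way its stable and
unstable manifolds connect to the leads. For the Wigner time delay it reduces
to the known amplitude, so that the relation found by Kuipers and Sieber
becomes a theorem for these systems. For the Landauer-B\"uttiker conductance
it is of order $\hbar^0$, periodic in $\ln\hbar$, and in general not zero. For
thicker trapped sets we obtain the same amplitudes orbit by orbit after a
smoothing. A statistical estimate indicates that they carry the universal
conductance fluctuations at large Ehrenfest times.

\vspace{1cm}
\noindent PACS numbers: 03.65.Sq, 05.45.Mt, 73.23.Ad

\section{Introduction}

Interference in a chaotic scatterer is described semiclassically by sums over
pairs of classical trajectories. After an energy average, the pairs that differ
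in close self-encounters \cite{sr01} reproduce the predictions of random matrix
theory (RMT) for the conductance and its fluctuations \cite{rs02,muller07}.
Without the average, much less is known about these sums.

The Wigner time delay provides a test, because it also has a trace formula in
terms of the periodic orbits trapped in the system \cite{bb74,val98}. Kuipers
and Sieber \cite{ks08} recovered this formula from pairs of scattering
trajectories that wind a different number of times around a trapped orbit.
Their calculation selects these pairs, combines them with self-encounters, and
sums them by an ergodicity argument for a weakly open cavity with a short
Ehrenfest time. Further correlations were noted but not evaluated. The same
calculation gave zero for the conductance, and they left open whether the
Landauer-B\"uttiker conductance has periodic orbit terms at all.

Later work has mainly concerned averages, such as the moments of the delay
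times \cite{bk10,kss14} and Ehrenfest time corrections \cite{wk10}; see
\cite{novaes26} for a recent review. Periodic orbits are known to enter the
\emph{variance} of the conductance \cite{argaman96,br06}, and Brouwer and
Rahav showed that they dominate it when the Ehrenfest time is long. For the
unaveraged quantity there are periodic orbit formulae for the bulk
conductivity \cite{richter95} and for transmission through a single
transition state \cite{schubert10}, and the question has been considered for
cavities with soft point contacts \cite{bn03}. We know of no such formula for
the transmission through a chaotic trapped set, and of no derivation of the
relation in \cite{ks08} that controls the omitted pairs.

In this article we obtain both. We keep every pair of trajectories and prove
that, for a sufficiently thin trapped set, only the diagonal pairs and the
periodic orbit encounters of \cite{ks08} survive as $\hbar\to0$. We then sum
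the encounters over the actual paths that join each orbit to the leads. This
gives one amplitude for all lead-resolved correlation functions of two
scattering matrices. It contains the time delay formula, and it shows that
the conductance does have periodic orbit terms. Our bound on the remaining
pairs follows an idea of Guillarmou and Naud \cite{gn14}, who used
non-stationary phase under the same thinness condition for scattering waves on
hyperbolic manifolds. They also obtained closed geodesic terms, for the local
density of states and through the spectral measure, a route that is not
available for the conductance.

Section~\ref{setting} defines the systems and states the result.
Section~\ref{pairs} determines which pairs of trajectories can contribute. In
section~\ref{periodic} we derive the periodic orbit terms and apply them to
the time delay and the conductance. Section~\ref{fluct}, which is heuristic,
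compares them with known results for weakly open cavities, and
section~\ref{concl} contains the conclusions.

\section{The time delay and the conductance} \label{setting}

Let $S(E)$ be the $M\times M$ scattering matrix and $\Pi_a$ the projector onto
the $M_a$ channels of lead $a$. We consider
\begin{equation} \label{cdef}
C_{ba}(\omega)=\Tr\left[\Pi_b\,S(E+\hbar\omega/2)\,\Pi_a\,
S^\dagger(E-\hbar\omega/2)\right] ,
\end{equation}
for $\omega$ in a bounded real interval. The dimensionless conductance and the
Wigner time delay are
\begin{equation} \label{obs}
{\cal T}=C_{21}(0)\,,\qquad
M\tau_{\mathrm W}=-\ci\,\frac{\ud}{\ud\omega}\sum_{a,b}C_{ba}(\omega)\Big|_{\omega=0}\,.
\end{equation}

We take a system with two degrees of freedom whose dynamics near the trapped
set is given by a Poincar\'e map of horseshoe type. The surface of section
consists of finitely many closed rectangles with coordinates $z=(x,y)$ and
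area form $\ud y\wedge\ud x$. Roughly, $x$ is contracted and $y$ is expanded.
The map has finitely many branches $e$, each leading from a strip in one
rectangle to a strip in another or the same one. A trajectory that misses the
strips escapes. We make three assumptions.

\begin{itemize}
\item[(i)] Each branch has a real analytic generating function $W_e(x,y')$ and
flight time $t_e(x,y')$, defined for all $x$ of its initial rectangle and all
$y'$ of its final rectangle. The values $y=\partial_xW_e$ and
$x'=\partial_{y'}W_e$ lie in the respective rectangles. The mixed derivative
of $W_e$ does not vanish, and the moduli in each row of its Hessian add up to
at most $\theta<1$.
\item[(ii)] Different branches have disjoint domains and disjoint images.
\item[(iii)] Entrance and exit are registered by smooth real \emph{windows}
$g(z)$ and $f(z)$, each on one rectangle. The function $g$ vanishes near the
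sides $x=\text{const}$ and $f$ near the sides $y=\text{const}$. On any
trajectory, the points after a point in the support of $g$ keep a fixed
distance from this support. The same holds for the points before a point in
the support of $f$.
\end{itemize}

Condition (iii) says that a trajectory enters a window once. A lead is
represented by finitely many windows, and $C_{ba}$ is summed over them. Flux
conservation means that on every trajectory that escapes from the trapped set
the values of $f^2$, summed over its points and over all exit windows, add up
to one, and similarly for $g^2$. Such windows come from a smooth partition of
unity on the escaping trajectories. We thus exclude diffraction at sharp lead
openings, and we omit direct trajectories that stay away from the trapped set.
The flight times between the windows and the leads are smooth functions of $z$
that can be treated together with $f$ and $g$, and we do not write them.

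A \emph{word} $\alpha=e_1\ldots e_n$ is a sequence of branches that can follow
one another. As we shall see, for each $x$ and $y$ there is exactly one
trajectory $z_0,\ldots,z_n$ with this word and with $x_0=x$, $y_n=y$. Its
action is
\begin{equation}
W_\alpha(x,y)=\sum_{k=1}^nW_{e_k}(x_{k-1},y_k)-\sum_{k=1}^{n-1}x_ky_k\,,
\qquad \partial_xW_\alpha=y_0\,,\quad \partial_yW_\alpha=x_n\,,
\end{equation}
and $W=xy$ for an empty word. Its time $T_\alpha$ and its Maslov index
$\nu_\alpha$ are sums over the branches, and its stability is measured by
$D_\alpha=\partial_x\partial_yW_\alpha$. The channel sum in (\ref{cdef}) is a
trace, so we may use $x$ and $y$ as channel labels. The semiclassical
scattering matrix \cite{miller75} then has the kernel
\begin{equation} \label{ssc}
S(y,x)=\frac{1}{\sqrt{2\pi\hbar}}\sum_\alpha|D_\alpha|^{1/2}\,g(z_0)f(z_n)\,
\expp^{\frac{\ci}{\hbar}W_\alpha-\frac{\ci\pi}{2}\nu_\alpha}\,,
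\end{equation}
where the sum is over all words from the rectangle of $g$ to that of $f$. As in
\cite{ks08}, the energy shift is kept to first order in the action. This gives
the double sum
\begin{equation} \label{double}
C(\omega)=\sum_{\alpha,\alpha'}I_{\alpha\alpha'}\,,\qquad
I_{\alpha\alpha'}=\int\frac{\ud x\,\ud y}{2\pi\hbar}\,A_\alpha A_{\alpha'}\,
\expp^{\frac{\ci}{\hbar}(W_{\alpha'}-W_\alpha)
-\frac{\ci\pi}{2}(\nu_{\alpha'}-\nu_\alpha)}\,,
\end{equation}
with $A_\alpha=|D_\alpha|^{1/2}g(z_0)f(z_n)\expp^{\ci\omega T_\alpha/2}$.
Equation (\ref{double}) is our starting point, and our results are statements
about this sum as $\hbar\to0$ with the classical system fixed.

The size of the trapped set enters through
\begin{equation}
d_\alpha=\max_{x,y}|D_\alpha|\,,\qquad
\delta=\inf\Big\{\sigma>0:\ \sum_\alpha d_\alpha^{\,\sigma}<\infty\Big\}\,,
\end{equation}
where the sum runs over all words. This is the dimension of the trapped set
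along the unstable direction. A positive classical escape rate means
$\delta<1$. The condition $\delta<1/2$ is the pressure condition of Ikawa and
of Gaspard and Rice \cite{ikawa88}, under which the usual periodic orbit sum
converges absolutely at real energies.

Now consider a trapped primitive periodic orbit $p$, with branches $e_k$,
$k\in\mathbb Z$, which repeat after $n_p$ steps and lead from $z^*_{k-1}$ to
$z^*_k$. It has action $S_p$, period $T_p$, Maslov index $\mu_p$ and stability
matrix $M_p$ with expanding eigenvalue $\Lambda_p$. We put
$\phi_p=S_p/\hbar-\pi\mu_p/2$. Let $\U_k$ and $\V_k$ be unstable and stable
tangent vectors at $z_k^*$, transported by the linearized map, with symplectic
product $\U_k\wedge\V_k=1$. The trajectories on the unstable and stable
manifolds of $p$ are labelled one-to-one by the linearizing coordinates $u$
and $s$,
\begin{equation} \label{usdef}
z_k-z_k^*\sim u\,\U_k\quad(k\to-\infty)\,,\qquad
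z_k-z_k^*\sim s\,\V_k\quad(k\to+\infty)\,.
\end{equation}
We synchronize their clocks with that of $p$ in these limits, and define
\begin{equation} \label{fgdef}
F_p(u)=\sum f^2(z)\,\expp^{\ci\omega T^+},\qquad
G_p(s)=\sum g^2(z)\,\expp^{\ci\omega T^-}.
\end{equation}
The sums run over the passages of trajectory $u$ through the exit windows of
lead $b$, at times $T^+$, and of trajectory $s$ through the entrance windows
of lead $a$, at times $-T^-$. At $\omega=0$ these functions record whether the
trajectory leaves through $b$ or has come from $a$. They are bounded, and a
shift by one period gives
\begin{equation} \label{quasi}
F_p(u/\Lambda_p)=\expp^{\ci\omega T_p}F_p(u)\,,\qquad
G_p(s/\Lambda_p)=\expp^{\ci\omega T_p}G_p(s)\,.
\end{equation}
From them we form
\begin{equation} \label{bdef}
m_p(t)=\int_{1\le|u|<|\Lambda_p|}\frac{\ud u}{|u|}\,F_p(u)\,G_p(t/u)\,,\qquad
B_p(h)=\frac{1}{2\pi|h|}\int\ud t\;m_p(t)\,\expp^{-\ci t/h}\,.
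\end{equation}
The second integral is a Fourier transform in the sense of distributions. We
shall find that for $\delta<1/2$ it is a continuous function of $h\neq0$.

Our main result is that under (i)--(iii), for $\delta<1/2$ and every
$\beta<(1-2\delta)/16$,
\begin{equation} \label{main}
C_{ba}(\omega)=C_{ba}^{\mathrm{cl}}(\omega)+\sum_p\sum_{r=1}^\infty
\expp^{\frac{\ci}{2}\omega rT_p}\,
\frac{B_p(h_{p,r})\,\expp^{\ci r\phi_p}+B_p(-h_{p,r})\,\expp^{-\ci r\phi_p}}
{\sqrt{|\det(M_p^r-1)|}}+O(\hbar^\beta)\,,
\end{equation}
where $h_{p,r}=\hbar/(1-\Lambda_p^{-r})$ and $C^{\mathrm{cl}}_{ba}$ is the
classical term (\ref{classical}) below. The series converges absolutely and
uniformly in $\hbar$, and (\ref{main}) may be differentiated with respect to
$\omega$. A weaker statement that holds for all $\delta<1$ is given in
section~\ref{thick}.

Both sides of (\ref{main}) are sums over pairs of windows, so we treat one
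pair. Below, $K$ and $c$ denote positive constants. They, and the constants in
$O(\cdot)$, do not depend on the words, the orbit or $\hbar$ unless we say so.
We write $a\asymp b$ if $c\le a/b\le K$.

\section{The contributing pairs of trajectories} \label{pairs}

\subsection{Long trajectories}

We first collect some standard properties of hyperbolic trajectories. A
trajectory with word $\alpha$ solves
\begin{equation}
y_{k-1}=\partial_xW_{e_k}(x_{k-1},y_k)\,,\qquad
x_k=\partial_yW_{e_k}(x_{k-1},y_k)\,,\qquad k=1,\ldots,n\,.
\end{equation}
By (i) the right hand sides define a contraction in the maximum norm, so there
is a unique solution for given $x_0=x$ and $y_n=y$. After a slight increase of
$\theta$ this remains true in all sufficiently thin convex complex
neighbourhoods of the sides of the rectangles, independently of $n$. The
solution is holomorphic there, and Cauchy's inequality turns bounds on
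functions into bounds on their derivatives. If the end values change by
$\Delta x$ and $\Delta y$, then
\begin{equation} \label{decay}
|\Delta x_k|\le\max(\theta^k|\Delta x|,\theta^{n-k+1}|\Delta y|)\,,\qquad
|\Delta y_k|\le\max(\theta^{k+1}|\Delta x|,\theta^{n-k}|\Delta y|)\,,
\end{equation}
because the contraction preserves these inequalities. It follows that
$|\partial_x^2W_\alpha|,|\partial_y^2W_\alpha|\le\theta$ and
$|D_\alpha|\le\theta^n$, and that the variation of $T_\alpha$ with $x$ and $y$
is bounded uniformly in $\alpha$.

Differentiating the matching conditions at the junction of two words $v$ and
$w$ gives
\begin{equation} \label{compose}
D_{vw}=\frac{D_v\,D_w}{1-\partial_y^2W_v\;\partial_x^2W_w}\,.
\end{equation}
Applied repeatedly, this writes $D_\alpha$ as a product of $n$ factors that
are bounded away from zero and infinity. By (\ref{decay}) and Cauchy's
inequality, the logarithm of the $k$-th factor varies with $x$ and $y$ by
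$O(\theta^k+\theta^{n-k})$. Hence, also in the complex neighbourhood,
\begin{equation} \label{distortion}
|D_\alpha(x,y)|\asymp d_\alpha\,,\qquad d_{vw}\asymp d_v\,d_w\,.
\end{equation}
In particular, $A_\alpha$ and each of its derivatives are $O(d_\alpha^{1/2})$.

Finally, take two trajectories that have the same $x$ and begin with the same
word $v$ of length $l$. Since $y_0=\partial_xW_v(x,y_l)$,
\begin{equation} \label{sep}
y_0'-y_0=\int_{y_l}^{y_l'}\ud y\;D_v(x,y)=O(d_v)\,.
\end{equation}
The mirror image of this formula holds for trajectories that have the same $y$
and end with the same word.

\subsection{Diagonal and off-diagonal pairs}

For $\alpha=\alpha'$ we use $|D_\alpha|\,\ud y=\ud y_0$ and obtain
\begin{equation} \label{classical}
C^{\mathrm{cl}}(\omega)=\frac{1}{2\pi\hbar}\sum_\alpha\int\ud x_0\,\ud y_0\;
g^2(z_0)f^2(z_n)\,\expp^{\ci\omega T_\alpha}\,.
\end{equation}
This is the classical flux between the windows, weighted with the transit
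time. It gives the classical conductance and the mean time delay.

For $\alpha\ne\alpha'$, let $\alpha_-$ be the longest word with which both
begin and $\alpha_+$ the longest word with which both end. Either may be
empty. The $x$-derivative of the action difference is (\ref{sep}) with
$v=\alpha_-$. We claim that it has modulus at least $c\,d_{\alpha_-}$ wherever
$A_\alpha A_{\alpha'}\neq0$.

If both words continue after $\alpha_-$, the points $z_l$ and $z_l'$ lie in
the domains of different branches. If one word ends there, one of these points
is in the exit window and the other precedes a point in this window. By (ii)
or (iii) they are a fixed distance apart. Both lie on the curve
$x_l=\partial_yW_{\alpha_-}(x,y_l)$, whose slope is at most $\theta$, so
$|y_l'-y_l|\ge c$. As $D_{\alpha_-}$ has a fixed sign, (\ref{distortion})
proves the claim.

The higher $x$-derivatives of the action difference are $O(d_{\alpha_-})$ by
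(\ref{sep}). Two integrations by parts in $x$ therefore gain a factor
$K(\hbar/d_{\alpha_-})^2$, with no boundary terms because of (iii). In the
same way we can gain $K(\hbar/d_{\alpha_+})^2$ from the integral over $y$. We
use in each variable the better of this bound and the trivial one, and take
the geometric mean. The result, valid for all $\hbar>0$, is
\begin{equation} \label{pairbound}
|I_{\alpha\alpha'}|\le\frac{K}{\hbar}\,
\frac{\sqrt{d_\alpha d_{\alpha'}}}{(1+d_{\alpha_-}/\hbar)(1+d_{\alpha_+}/\hbar)}\,.
\end{equation}

Let $\alpha$ be no longer than $\alpha'$, the opposite order being analogous.
Suppose first that $\alpha_-$ and $\alpha_+$ do not overlap within $\alpha$.
Then $\alpha=\alpha_-\gamma\,\alpha_+$ and $\alpha'=\alpha_-\gamma'\alpha_+$.
For $\delta<\sigma<1/2$ we use (\ref{distortion}) and the inequality
$d/(1+d/\hbar)\le\hbar^{1-\sigma}d^{\,\sigma}$. The sum of
$|I_{\alpha\alpha'}|$ over all these pairs is then at most
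\begin{equation} \label{negligible}
K\hbar^{1-2\sigma}\Big(\sum_vd_v^{\,\sigma}\Big)^2
\Big(\sum_\gamma d_\gamma^{1/2}\Big)^2=O(\hbar^{1-2\sigma})\,.
\end{equation}

Suppose next that they overlap. Then $\alpha'$ is longer than $\alpha$, by $N$
symbols say, since otherwise the words would be equal. Each symbol of the
overlap occurs in $\alpha'$ at its own position, as part of $\alpha_-$, and
again $N$ places later, as part of $\alpha_+$. The block of $\alpha'$ that is
covered by these two copies and the symbols between them thus has period $N$,
an elementary fact about words \cite{ls62}. It is a stretch of a unique
primitive periodic orbit $p$, with $N=rn_p$. Writing
$\gamma_{ij}=e_{i+1}\ldots e_j$ for a stretch of $p$, we have
\begin{equation} \label{encounter}
\alpha=v\,\gamma_{ij}\,w\,,\qquad\alpha'=v\,\gamma_{i,j+rn_p}\,w\,,\qquad i<j\,.
\end{equation}
Because $\alpha_-=v\gamma_{ij}$ and $\alpha_+=\gamma_{ij}w$ are maximal, $v$
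does not end with $e_i$ and $w$ does not begin with $e_{j+1}$. Conversely, any
such data give an overlapping pair, and each pair occurs once if we require
$1\le j\le n_p$.

The pairs (\ref{encounter}) are the periodic orbit encounters of \cite{ks08}.
The words $v$ and $w$ are otherwise arbitrary and may return to $p$ or visit
other orbits. All other correlated pairs, in particular those that differ in
self-encounters or in their windings around several orbits, are included in
the bound (\ref{negligible}).

\section{Periodic orbit terms} \label{periodic}

\subsection{Periodic orbit encounters}

We need the action difference of the pair (\ref{encounter}) with an error that
is uniform in all the data. Let $\ell_k=|\U_k|$. The stable and unstable
directions are uniformly transverse, so $|\V_k|\asymp1/\ell_k$, and as in
(\ref{compose}) we have $\ell_i/\ell_j\asymp d_{\gamma_{ij}}$. We put
\begin{equation}
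d=\ell_i/\ell_j
\end{equation}
and number the steps of all trajectories like those of $p$.

Two auxiliary trajectories will be used. The trajectory $z^-$ starts at $x$,
follows $v$ and then follows $p$ for ever. It has a stable coordinate $s(x)$.
The trajectory $z^+$ follows $p$ from the infinite past up to step $j$, then
follows $w$ and ends at $y$. It has an unstable coordinate $u(y)$.

By (\ref{sep}), $z_k^--z_k^*=O(\ell_i/\ell_k)$ for $k\ge i$. The map differs
from its linearization by quadratic terms, so
$\U_k\wedge(z_k^--z_k^*)$ changes by $O(\ell_i^2/\ell_k)$ in step $k$. These
changes decrease geometrically, and the limit is $s(x)$. Since the stable
manifold has bounded curvature, we obtain the first of the relations
\begin{equation} \label{lin}
z_k^--z_k^*=s\,\V_k+O(\ell_i^2/\ell_k^2)\,,\qquad
z_k^+-z_k^*=u\,\U_k+O(\ell_k^2/\ell_j^2)\,,
\end{equation}
and the second is its mirror image. They hold for complex $x$ and $y$ as well,
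and show that $s=O(\ell_i)$ and $u=O(1/\ell_j)$.

For functions $P(y)$ and $Q(x)$ let $[P,Q]$ be the stationary value of
$P(y)+Q(x)-xy$. It is attained where the curves $x=P'(y)$ and $y=Q'(x)$ cross.
We choose a step $k$ in the middle of the encounter, with
$\ell_i/\ell_k\asymp\ell_k/\ell_j\asymp d^{1/2}$. Then
\begin{equation}
W_\alpha=[P,Q]\,,\qquad P=W_{v\gamma_{ik}}(x,\cdot)\,,\quad
Q=W_{\gamma_{kj}w}(\cdot,y)\,.
\end{equation}
Let $x=P_k'(y)$ and $y=Q_k'(x)$ be the local unstable and stable manifolds of
$z_k^*$, which are limits of such curves for infinitely long words. We fix the
additive constants by
\begin{equation}
P_{k+1}(y)=[P_k,W_{e_{k+1}}(\cdot,y)]\,,\quad
Q_k(x)=[W_{e_{k+1}}(x,\cdot),Q_{k+1}]\,,\quad[P_k,Q_k]=0\,.
\end{equation}
Then $P_{k+n_p}=P_k+S_p$, and the functions
\begin{equation}
X(x)=[P,Q_k]=[W_v(x,\cdot),Q_i]\,,\qquad Y(y)=[P_k,Q]=[P_j,W_w(\cdot,y)]
\end{equation}
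do not depend on $k$.

We interpolate between the curves by $P_k+\tau\Delta P$ and
$Q_k+\tau'\Delta Q$, where $\Delta P=P-P_k$ and $\Delta Q=Q-Q_k$.
Differentiating their bracket with respect to $\tau$ and $\tau'$ gives the
exact formula
\begin{equation} \label{four}
W_\alpha-X-Y=\int_0^1\!\ud\tau\int_0^1\!\ud\tau'\;
\frac{\Delta P'\,\Delta Q'}{1-(P_k''+\tau\Delta P'')(Q_k''+\tau'\Delta Q'')}\,,
\end{equation}
where the integrand is taken at the crossing of the interpolated curves. This
is a form of the familiar relation between action differences and phase space
areas \cite{mmp84}.

By (\ref{sep}), $\Delta P'$, $\Delta Q'$ and their derivatives are
$O(d^{1/2})$, and the crossing lies within $O(d^{1/2})$ of $z_k^*$. Up to
$O(d^{3/2})$ the integral therefore equals $\Delta P'\Delta Q'/Z$ with
$Z=1-P_k''Q_k''$, evaluated at $z_k^*$. The point $z_k^-$ is the crossing of
the curves of $P$ and $Q_k$, and $z_k^+$ that of $P_k$ and $Q$. In components
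$(x,y)$, and up to $O(d)$,
\begin{equation}
z_k^--z_k^*=\frac{\Delta P'}{Z}\,(1,Q_k'')\,,\qquad
z_k^+-z_k^*=\frac{\Delta Q'}{Z}\,(P_k'',1)\,.
\end{equation}
Hence $(z_k^+-z_k^*)\wedge(z_k^--z_k^*)=\Delta P'\Delta Q'/Z+O(d^{3/2})$, and
by (\ref{lin}) the same product is $us+O(d^{3/2})$. We arrive at
\begin{equation} \label{wexp}
W_\alpha(x,y)=X(x)+Y(y)+s(x)\,u(y)+O(d^{3/2})\,.
\end{equation}

For the partner $\alpha'$ we replace $j$ by $j+rn_p$. This adds $rS_p$ to $Y$
and divides $u$ by $\Lambda_p^r$ and $d$ by $|\Lambda_p|^r$. So
\begin{equation} \label{actdiff}
W_{\alpha'}-W_\alpha=rS_p-us\,(1-\Lambda_p^{-r})+O(d^{3/2})\,,
\end{equation}
which is the action difference of \cite{ks08}, now with a uniform remainder.

The amplitudes follow by differentiating (\ref{wexp}), which holds for complex
$x$ and $y$. We find $D_\alpha=s'u'+O(d^{3/2})$ and
$\Lambda_p^rD_{\alpha'}=s'u'+O(d^{3/2})$, where $s'u'=O(d)$. By (\ref{sep})
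the end points of $\alpha$ and $\alpha'$ are within $O(d)$ of the initial
point of $z^-$ and the final point of $z^+$. At step $k$ the trajectories
$\alpha$, $z^-$, $z^+$ and $p$ are all within $O(d^{1/2})$ of each other.
Comparing the first half of $\alpha$ with $z^-$ and the second half with $z^+$
by (\ref{decay}) gives $T_\alpha=T^-+T^++O(d^{1/2})$, with $T^\pm$ as in
(\ref{fgdef}). For $\alpha'$ the time increases by $rT_p$ and the index by
$r\mu_p$. Altogether
\begin{equation} \label{ampl}
A_\alpha A_{\alpha'}=|\Lambda_p|^{-r/2}\left[\,|s'u'|\,g^2f^2\,
\expp^{\ci\omega(T^-+T^++rT_p/2)}+O(d^{3/2})\right] ,
\end{equation}
where $g$ and $f$ are evaluated on $z^-$ and $z^+$.

\subsection{The sum over the encounters} \label{sum}

Let $J$ be the integral $I=I_{\alpha\alpha'}$ with the remainders in
(\ref{actdiff}) and (\ref{ampl}) omitted. The factor $|s'u'|$ is the Jacobian
for a change of variables to $s$ and $u$, so that
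\begin{equation} \label{jdef}
J=\frac{\expp^{\ci r\phi_p+\frac{\ci}{2}\omega rT_p}}{2\pi\hbar\,|\Lambda_p|^{r/2}}
\int\ud u\,\ud s\;F_{jw}(u)\,G_{iv}(s)\,\expp^{-\ci us/h_{p,r}}\,.
\end{equation}
Here $F_{jw}$ is the part of $F_p$ that comes from trajectories which follow
$p$ up to step $j$ and then reach the window by the word $w$, and $G_{iv}$ is
the corresponding part of $G_p$. Every passage through a window has one such
label, so $F_p=\sum_{j,w}F_{jw}$ and $G_p=\sum_{i,v}G_{iv}$, with $i$ and $j$
running over all integers. Note that (\ref{jdef}) makes sense also for
$i\ge j$.

We have two bounds, in terms of $\rho=d/\hbar$. From (\ref{actdiff}) and
(\ref{ampl}),
\begin{equation} \label{small}
|I-J|\le K\hbar^{-1}(d^{3/2}+d^{5/2}/\hbar)
=K\hbar^{1/2}(\rho^{3/2}+\rho^{5/2})\,.
\end{equation}
From (\ref{pairbound}), with $d_{\alpha_-}\asymp d_vd$ and
$d_{\alpha_+}\asymp d_wd$,
\begin{equation} \label{major}
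|I|\le\frac{K\,|\Lambda_p|^{-r/2}\rho\,d_vd_w}{(1+\rho d_v)(1+\rho d_w)}
\le K\,|\Lambda_p|^{-r/2}(d_vd_w)^\sigma\min(\rho,\rho^{2\sigma-1})\,.
\end{equation}
The bound (\ref{major}) holds for $J$ too, and for all $i$ and $j$. To see
this, increase $j$ by $2kn_p$ and divide $\hbar$ by $\Lambda_p^{2k}$. This
changes neither $|J|$ nor $\rho$, and by (\ref{small}) the corresponding $I-J$
tends to zero as $k\to\infty$.

We now take $\sigma=(1+2\delta)/4$ and $\eta=(1-2\delta)/8$, and multiply the
bound (\ref{small}) to the power $\eta$ by the bound (\ref{major}) to the
power $1-\eta$. Since $1-2\sigma=4\eta$, this gives
\begin{equation} \label{interp}
|I-J|\le K\hbar^{\eta/2}\left[|\Lambda_p|^{-r/2}(d_vd_w)^\sigma\right]^{1-\eta}
\min\left(\rho,\rho^{-\eta(3/2-4\eta)}\right) .
\end{equation}
The right hand side can be summed over all labels. The sums over $v$ and $w$
converge because $(1-\eta)\sigma>\delta$. The sum over $i$ is bounded
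uniformly because $\rho$ grows at least geometrically with $i$. The triples
$(p,r,j)$ correspond to distinct words $\gamma=\gamma_{j,j+rn_p}$ with
$d_\gamma\asymp|\Lambda_p|^{-r}$, and their sum converges because
$(1-\eta)/2>\delta$. Replacing every $I$ by $J$ thus causes a total error
$O(\hbar^{\eta/2})$. We may also add the terms $J$ with $i\ge j$. They have
$\rho\ge c/\hbar$, and by (\ref{major}) their sum is $O(\hbar^{4\eta})$.

It remains to sum (\ref{jdef}) over all $i$, $v$ and $w$ and over
$1\le j\le n_p$. We change variables from $s$ to $t=us$ and put
$F^0=\sum_{j=1}^{n_p}\sum_wF_{jw}$. A shift of $j$ by multiples of $n_p$ shows
that $F_p(u)=\sum_k\expp^{\ci k\omega T_p}F^0(\Lambda_p^ku)$. With
(\ref{quasi}) we then find
\begin{equation}
\int\frac{\ud u}{|u|}\,F^0(u)\,G_p(t/u)
=\sum_k\int_{1\le|u|<|\Lambda_p|}\frac{\ud u}{|u|}\,F^0(\Lambda_p^ku)\,
\expp^{\ci k\omega T_p}G_p(t/u)=m_p(t)\,.
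\end{equation}
The partial sums converge to $m_p$ boundedly, so their Fourier transforms
converge as distributions. By (\ref{major}) they also converge locally
uniformly for $h\ne0$. This shows that $B_p$ is continuous, that
$|B_p|\le Kn_p$, and that
\begin{equation} \label{sumj}
\sum_{i,j,v,w}J=\frac{\expp^{\ci r\phi_p+\frac{\ci}{2}\omega rT_p}}
{|\Lambda_p|^{r/2}(1-\Lambda_p^{-r})}\,B_p(h_{p,r})\,.
\end{equation}
The denominator equals $\sqrt{|\det(M_p^r-1)|}$. Interchanging $\alpha$ and
$\alpha'$ reverses the action and index differences and gives the second term
in (\ref{main}). Together with (\ref{classical}) and (\ref{negligible}), this
proves (\ref{main}).

For the derivative with respect to $\omega$, we take out of each term a factor
$\expp^{\ci\omega T_0}$. Here $T_0$ is the value of
$T^-+T^++rT_p/2$ at one fixed $(x,y)$, or that of $(T_\alpha+T_{\alpha'})/2$
for the pairs in (\ref{negligible}). The times that remain are bounded. Our
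estimates for the remaining factors therefore hold for complex $\omega$, and
hence for their derivatives. So differentiation multiplies each bound by at
most $K(1+|T_0|)$. This is linear in the lengths of the words, and
$|j-i|=O(1+|\ln\rho|+|\ln\hbar|)$. All the conditions for convergence were
strict inequalities, so the error grows only by a factor $|\ln\hbar|$.

\subsection{Thicker trapped sets} \label{thick}

For $\delta\ge1/2$ the bound (\ref{negligible}) fails, and we cannot exclude
contributions from other pairs. We can still evaluate the encounters with a
given orbit. Fix $p$ and $r$, allow the constants to depend on them, and let
$C^{p,r}$ be the sum over the pairs (\ref{encounter}) with $j-i\ge n_0$. The
fixed large number $n_0$ defines the encounter region. We claim that for every
$\delta<1$ there is a $\beta>0$ such that
\begin{equation} \label{weak}
\int\ud\xi\;\psi(\xi)\left[\expp^{-\ci r\phi_p}C^{p,r}
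-\frac{\expp^{\frac{\ci}{2}\omega rT_p}B_p(h_{p,r})}{\sqrt{|\det(M_p^r-1)|}}
\right]_{\hbar\to\hbar/\xi}=O(\hbar^\beta)
\end{equation}
for every smooth $\psi$ with compact support in $(0,\infty)$.

The point $z_i^-$ lies either in the entrance window or in the image of a
branch other than $e_i$, and so keeps a fixed distance from $z_i^*$. Hence
$|s|\ge c\,\ell_i$, and likewise $|u|\ge c/\ell_j$, so that $|us|\ge c\,d$.
For large $n_0$, (\ref{actdiff}) then gives
$|W_{\alpha'}-W_\alpha-rS_p|\ge c\,d$. After two integrations by parts in
$\xi$ the smoothed $I$ is at most
\begin{equation} \label{major2}
K\,d_vd_w\,\rho\,(1+\rho)^{-2}\,,
\end{equation}
and the same limit as before gives this bound for the smoothed $J$. We now
repeat section~\ref{sum} with (\ref{major2}) in place of (\ref{major}), and
with $0<\eta<\min(2/7,1-\delta)$. The sums over $v$ and $w$ converge because
$1-\eta>\delta$, and the power of $\rho$ at large $\rho$ is $-1+7\eta/2<0$.
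The added terms with $j-i<n_0$ contribute $O(\hbar)$. This proves
(\ref{weak}), and the same argument as above applies to its derivative.

\subsection{The time delay}

We sum over all leads. Because $\delta<1$, almost all trajectories on the
manifolds of $p$ escape, and flux conservation gives $F_p=G_p=1$ at
$\omega=0$. Then $m_p$ is constant and $B_p=0$, as unitarity requires. To
first order in $\omega$ we have $F_p=1+\ci\omega\tau^+(u)$ and
$G_p=1+\ci\omega\tau^-(s)$, so
\begin{equation}
\partial_\omega m_p(t)\big|_{\omega=0}=\text{const}
+\ci\int_{|t/\Lambda_p|<|s|\le|t|}\frac{\ud s}{|s|}\;\tau^-(s)\,.
\end{equation}
The function $\tau^-$ is very irregular, with singularities on a Cantor set,
but by (\ref{quasi}) it satisfies $\tau^-(s/\Lambda_p)=\tau^-(s)+T_p$. The
derivative of the integral with respect to $\ln|t|$ is therefore $-2T_p$, and
$\partial_\omega m_p=\text{const}-2\ci T_p\ln|t|$. The Fourier transform of
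$\ln|t|$ at $1/h\neq0$ is $-\pi|h|$, which gives
\begin{equation} \label{bdelay}
\partial_\omega B_p(h)\big|_{\omega=0}=\ci T_p\,.
\end{equation}
For $\delta<1/2$ it follows from (\ref{obs}) and (\ref{main}) that
\begin{equation} \label{delay}
M\tau_{\mathrm W}=M\tau_{\mathrm W}^{\mathrm{cl}}
+2\sum_{p,r}\frac{T_p\cos(r\phi_p)}{\sqrt{|\det(M_p^r-1)|}}+O(\hbar^\beta)\,.
\end{equation}
This is the trace formula of \cite{bb74,val98}, derived from the complete
double sum. The amplitude (\ref{bdelay}) holds for every $\delta<1$, with or
without time-reversal symmetry. It needs neither an exponential distribution
of dwell times nor ergodicity, since all details of the paths to the leads
drop out through (\ref{quasi}).

\subsection{The conductance}

For given leads and $\omega=0$ the function $m_p$ is real, and for
$\delta<1/2$ equation (\ref{main}) becomes
\begin{equation} \label{cond}
{\cal T}={\cal T}^{\mathrm{cl}}+2\Re\sum_{p,r}
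\frac{B_p(h_{p,r})\,\expp^{\ci r\phi_p}}{\sqrt{|\det(M_p^r-1)|}}+O(\hbar^\beta)\,.
\end{equation}
By (\ref{quasi}), $B_p(h/\Lambda_p)=B_p(h)$. The amplitudes are thus periodic
in $\ln\hbar$ and do not decay in the semiclassical limit. If we sum over the
exit leads, then $F_p=1$, $m_p$ is constant and $B_p=0$. So the periodic orbit
terms of transmission and reflection cancel, which is the condition pointed
out in \cite{ks08}.

To make $B_p$ explicit we use a Mellin expansion, as is usual near a
hyperbolic point \cite{cp94}. Let $\chi$ run over the functions $|u|^{\ci q}$
and $\sgn(u)|u|^{\ci q}$, with $q$ real, that satisfy
$\chi(\Lambda_p)=\expp^{-\ci\omega T_p}$. They form an orthogonal basis for
functions with the property (\ref{quasi}). With $F_p=\sum F_\chi\chi$ and
$G_p=\sum G_\chi\chi$ we have $m_p=2\ln|\Lambda_p|\sum F_\chi G_\chi\chi$.
Transforming term by term gives, as a distribution,
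\begin{equation} \label{mellin}
B_p(h)=\frac{\ln|\Lambda_p|}{\pi}\sum_\chi F_\chi G_\chi\Gamma_\chi\,\chi(h)\,,
\qquad\Gamma_\chi=-\ci\,\Gamma(1+\ci q)
\left[\expp^{\pi q/2}-\chi(-1)\,\expp^{-\pi q/2}\right] .
\end{equation}
The factor $\Gamma_\chi$ vanishes only for the constant function $\chi=1$. An
orbit is therefore absent from (\ref{cond}) if and only if $F_\chi G_\chi=0$
for all $\chi\ne1$.

This does not happen in the following situation. Take a time-reversal
symmetric system with two leads, and a self-retracing orbit whose unstable
manifold reaches both leads. Time reversal maps its unstable manifold to its
stable manifold by a linear relation $s=s_0u$. A trajectory comes from lead 1
exactly when its reverse does not leave by lead 2, so $G_p(s)=1-F_p(s/s_0)$.
Hence $F_\chi G_\chi=-F_\chi^2/\chi(s_0)$ for $\chi\neq1$. Since $F_p$ is not
constant, one of these products is not zero. Every such orbit contributes to
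the conductance.

A chaotic example is the horseshoe on $[-1,1]^2$ with three branches
\begin{equation}
W_e(x,y')=(-1)^{e+1}\frac{xy'}{L}+\frac{e}{2}(x+y')+S_e\,,\qquad e=0,\pm1\,.
\end{equation}
For $L>9$ it satisfies (i) and (ii), with $\delta=\ln3/\ln L<1/2$, and it is
reversed by $x\leftrightarrow y$. The map $y\mapsto y'$ is N-shaped. The gap
to the left of the central strip and the margin on the far right escape
towards $y'>1$, which is lead 2, and the other gap and margin towards
$y'<-1$, which is lead 1. The fixed point at the origin is self-retracing, and
its unstable manifold $x=0$ crosses both gaps. Its amplitude $B_p$ therefore
does not vanish identically.

If $S_{\pm1}=2S_0$ and $S_0$ is large, no other term has the action $S_0$, and
this term cannot be cancelled. Indeed, multiply
${\cal T}-{\cal T}^{\mathrm{cl}}$ by $\expp^{-\ci\phi_p}$ and average over an
interval of $1/\hbar$ of length $\hbar^{-1/2}$. The series converges uniformly
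and each amplitude is uniformly continuous in $\ln\hbar$, so only this term
survives. Periodic orbit terms of order $\hbar^0$ thus exist in the
conductance, which answers the question raised in \cite{ks08}.

The normalization can be checked on a saddle-point constriction with a single
trapped orbit. There $F_p$ and $G_p$ are the indicator functions of $u>0$ and
$s>0$, and $B_p=\ln\Lambda_p/(2\pi\ci)$. The oscillating part of (\ref{cond})
is
\begin{equation}
\frac{\ln\Lambda_p}{2\pi}\sum_{r=1}^\infty
\frac{\sin(r\phi_p)}{\sinh(\frac r2\ln\Lambda_p)}\,.
\end{equation}
By Poisson summation this is the oscillating part, far above threshold, of the
known staircase
$\sum_{n\geq0}[1+\expp^{-2\pi(\phi_p-2\pi n)/\ln\Lambda_p}]^{-1}$
\cite{buttiker90,schubert10}. Equation (\ref{cond}) extends these conductance
steps to a chaotic trapped set.

\section{Fluctuations in weakly open cavities} \label{fluct}

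This section uses statistical assumptions and is not a proof. We apply
(\ref{mellin}) to a cavity whose escape rate $\mu$ is much smaller than its
Lyapunov exponent $\lambda$, and write $\ln|\Lambda_p|=\lambda T_p$. The
Ehrenfest time is $\tau_{\mathrm E}=\lambda^{-1}\ln(c^2/\hbar)$, where $c$ now
denotes the size of the encounter region.

Suppose first that we replace $F_p$ by its ergodic average. A trajectory
leaves the orbit after a time $\lambda^{-1}\ln(c/|u|)$ and then escapes at the
rate $\mu$, so
\begin{equation}
F_p(u)\approx\frac{M_b}{M}\,\frac{|u/c|^{-\ci\omega/\lambda}}{1-\ci\omega/\mu}\,,
\end{equation}
and similarly for $G_p$. Only one $\chi$ remains, and for $\omega\ll\lambda$
\begin{equation}
B_p\approx\frac{M_aM_b}{M^2}\,
\frac{\ci\omega T_p\,\expp^{\ci\omega\tau_{\mathrm E}}}{(1-\ci\omega/\mu)^2}\,.
\end{equation}
For small $\omega\tau_{\mathrm E}$ and $\omega T_p$ this is the diagrammatic
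result of \cite{ks08}, and it vanishes at $\omega=0$. Their zero for the
conductance arises because the average removes all components with
$\chi\neq1$.

We now estimate these components at $\omega=0$. Trajectories whose values of
$\ln|u|$ differ by $1/q_0$ stay together for a time $\lambda^{-1}\ln q_0$
after leaving the orbit. If they escape earlier, $F_p$ is constant on this
scale. Otherwise we treat their exit lead as random, with variance
$\Theta=M_1M_2/M^2$. This gives
$\sum_{|q|>q_0}|F_\chi|^2\approx\Theta\,q_0^{-\mu/\lambda}$. The number of
functions $\chi$ per unit of $|q|$ is $2\lambda T_p/\pi$, so on average
\begin{equation}
|F_\chi|^2\approx|G_\chi|^2\approx
\frac{\pi\Theta\mu}{2\lambda^2T_p}\,|q|^{-1-\mu/\lambda}\,.
\end{equation}
For large $|q|$ we have $|\Gamma_\chi|^2\approx2\pi|q|$. The component $q$
comes from $us\approx\hbar q$, which limits $|q|$ to
$c^2/\hbar=\expp^{\lambda\tau_{\mathrm E}}$. If $F_\chi$ and $G_\chi$ are
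independent, the mean square of (\ref{mellin}) is
\begin{equation}
\langle|B_p|^2\rangle\approx\frac{\Theta^2\mu^2T_p}{\lambda}
\int_1^{\expp^{\lambda\tau_{\mathrm E}}}\frac{\ud q}{q^{1+2\mu/\lambda}}
=\frac{\Theta^2\mu T_p}{2}\left(1-\expp^{-2\mu\tau_{\mathrm E}}\right) .
\end{equation}
We insert this into the diagonal approximation for the variance, with the sum
rule $\sum_p|\Lambda_p|^{-1}\to\int\ud T\,T^{-1}\expp^{-\mu T}$ \cite{ha84}.
Putting $\kappa=2$ with and $\kappa=1$ without time-reversal symmetry, we
obtain
\begin{equation}
\operatorname{var}{\cal T}\big|_{\mathrm{orbits}}\approx
2\kappa\sum_p\frac{\langle|B_p|^2\rangle}{|\Lambda_p|}\approx
\kappa\,\frac{M_1^2M_2^2}{M^4}\left(1-\expp^{-2\mu\tau_{\mathrm E}}\right) .
\end{equation}
This agrees, including the prefactor, with the periodic orbit part of the
variance that Brouwer and Rahav obtained from quadruples of trajectories
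\cite{br06}. It vanishes for a short Ehrenfest time and reaches the full RMT
value for a long one. The agreement suggests that in the latter limit the
universal conductance fluctuations are given, energy by energy, by the single
sum (\ref{cond}).

\section{Conclusions} \label{concl}

For analytic hyperbolic scatterers with $\delta<1/2$ we have evaluated the
whole double sum over scattering trajectories up to a positive power of
$\hbar$. Two different trajectories interfere only if they share a long
beginning and a long end. When these parts do not overlap, the pairs are too
rare to matter. When they do overlap, the pair is necessarily a periodic orbit
encounter. The mechanism of Kuipers and Sieber is thus the only one that
survives in this regime.

The resulting amplitude depends on how the invariant manifolds of an orbit are
connected to the leads. For the time delay this dependence cancels and leaves
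the period of the orbit. For the conductance it remains, and produces terms
that are periodic in $\ln\hbar$.

The results have three limitations. They concern the semiclassical sum
(\ref{double}), and we have not estimated its difference from the exact
quantum expression. They hold at fixed classical dynamics, so they do not
cover the limit of a fixed number of channels, where the self-encounter
corrections of \cite{ks08} are needed. For $\delta\ge1/2$ we have derived the
term of each orbit, but have no bound on the other pairs. Section~\ref{fluct}
gives reason to expect that (\ref{cond}) remains valid there in a mean square
sense, and proving this is an open problem.

\end{document}
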